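# Stability Thresholds of Power Control in Random Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice of wireless links that use power control to hold a common SINR target while a random fraction of them is silent. Moustakas, Mertikopoulos and Bambos treated a frozen silent set and symmetric gains. They showed that the infinite network is then unstable at every target above the critical value of the full lattice. We remove both assumptions, and each removal changes the answer.

If the links switch on and off at a small rate, the infinite network remains stable above the critical target. We determine the margin, including its leading constant. If the receivers are displaced along the lattice and the pathloss exponent exceeds $d+1$, the associated random walk has a drift and heavy tails, and falls outside the Donsker–Varadhan theory. We find its Lifshitz tail and trapping law with sharp constants. The optimal trap is a thin cylinder, and for finite variance the rate $t^{d/(d+2)}$ becomes $t^{(d+1)/(d+3)}(\log t)^{2/(d+3)}$. We also obtain the almost sure convergence rate of the Foschini–Miljanic algorithm, and prove that the coherent potential approximation bounds the average power from below.

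## I. Introduction

Under power control, each transmitter raises its power until its receiver meets a target signal-to-interference-and-noise ratio (SINR) [2]. Each increase forces other links to respond, and the basic question for a large network is whether this feedback stays bounded.

Moustakas, Mertikopoulos and Bambos [1] studied this question on a lattice with randomly erased links, which they mapped to a random walk among traps. They proved that erasures bring an infinite network no gain: it is infeasible above the critical target $\gamma_c$ of the full lattice. They estimated the instability probability of a finite network through the Lifshitz tail [3] and the theorem of Donsker and Varadhan [4]. They also approximated the average power by the coherent potential approximation (CPA).

That analysis rests on two idealizations. First, the erasures are frozen, although one of their purposes is to model intermittent activity. Second, each receiver sits directly above its transmitter, which makes the gains symmetric. Remark 1 of [1] argues that this placement has no effect on large systems.

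Earlier work does not settle what happens without these idealizations. For finite networks with time-varying gains, stability is decided by a Lyapunov exponent [10]. Such exponents are also studied for infinite time-dependent media [11], [12], but they are rarely explicit. The detailed theory of frozen traps [4]–[6] concerns centered walks. For light-tailed walks, a drift makes survival exponentially unlikely and is handled by exponential tilting [7], [8], which power-law gains do not allow. For symmetric processes with polynomial tails, Kaleta and Pietruska-Pałuba [9] found the order of the almost sure decay, with different constants in the upper and lower bounds.

In this paper we express all of these quantities through one function, the critical volume $V(\lambda)$, where $\lambda=\gamma_c^{-1}-\gamma^{-1}$. To leading order, $V(\lambda)$ is the size of the smallest infeasible set of links. We compute it explicitly.

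### A. Summary of results

Section II introduces the model and the function $V$. Section III shows that the CPA formula of [1] is a lower bound on the average power.

Section IV treats frozen erasures of density $\mathsf e$. A network of $N$ links is infeasible with probability about $N(1-\mathsf e)^{V(\lambda)}$, as long as this number is small (Theorem 1). In the plane, with pathloss exponent $\alpha>4$, any common horizontal displacement of the receivers changes the order of $V$ from $\lambda^{-1}$ to $\lambda^{-3/2}\log(1/\lambda)$.

Section V treats the dynamics. Theorem 2 gives the averaged and almost sure relaxation rates under frozen erasures. Theorem 3 shows that if active links fall silent at a small rate $r$, the stability threshold of the infinite network is
$$
\lambda_{\rm st}(r)\sim\min_{\lambda}\Big\{\lambda+\frac{\alpha}{d}\,r\,V(\lambda)\Big\}>0 .
$$
The average power diverges earlier, at the value obtained by replacing $\alpha/d$ with $1$.

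For walks without drift, the formula for $V$ and the averaged rate in Theorem 2 go back to [4] and are used in [1]. To our knowledge, the results with drift, the almost sure constant, Theorem 3 and the CPA inequality are new. The proofs borrow Davies' exponential weights [13] and the fractional moment argument for directed polymers [14]. Our main new tool is a weight built from the cross-sections of the erasure-free region. The longer proofs are in the appendices.

### B. Notational conventions

We write $\mathbb P,\mathbb E$ for the erasures and $P_x,E_x$ for the walk started at $x$. The relation $a\sim b$ means $a/b\to1$, and $\langle x\rangle=1+|x|$. Norms are $\ell^2$ or $L^2$ norms. Positive constants $c,C$ may change from line to line. For small $\lambda>0$ we put $L=\log(1/\lambda)$.

## II. Model description

### A. Power control as a random walk

There is one link at each site of $\mathbb Z^d$, $d\ge1$. Its direct gain is $1$, and the gain from transmitter $x+z$ to receiver $x$ is $f(z)$. We set $f(0)=0$ and assume that
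$$
f(z)>0\quad(z\ne0),\qquad f(z)\sim c_f|z|^{-\alpha}\quad(|z|\to\infty),\qquad \alpha>d. \tag{1}
$$
Let $\gamma$ be the target and $\sigma^2$ the noise level. Put
$$
\gamma_c^{-1}=\sum_z f(z),\qquad \lambda=\gamma_c^{-1}-\gamma^{-1},\qquad (Hp)_x=\sum_z f(z)(p_x-p_{x+z}).
$$
Silent links have power zero. Active links follow the Foschini–Miljanic dynamics
$$
\dot p_x=\sigma^2+\sum_z f(z)p_{x+z}-\gamma^{-1}p_x=\sigma^2+\lambda p_x-(Hp)_x. \tag{2}
$$

Let $X_t$ be the walk that jumps by $z$ at rate $f(z)$, and let $\zeta_D$ be its exit time from a set $D$. If $D$ is the set of active links, the least power vector that meets the target is
$$
p_x=\sigma^2\int_0^\infty e^{\lambda t}P_x(\zeta_D>t)\,dt. \tag{3}
$$
Indeed, expanding (3) in the number of jumps gives the Neumann series of the SINR equations. We call $D$ *feasible* if (3) is finite.

Under *frozen erasures*, each link is silent independently with probability $\mathsf e\in(0,1)$. We write $\mathcal A$ for the active set and put $\nu=-\log(1-\mathsf e)$.

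### B. Balanced and drifting networks

The network is *drifting* if $\alpha>d+1$ and $v=\sum_z zf(z)\neq0$. It is *balanced* if $f$ is even, or $\alpha<d+1$, or $\alpha>d+1$ and $\sum_z zf(z)=0$. In the balanced case we put $v=0$. All results below cover both classes. The only case left out is $\alpha=d+1$ with $f$ not even.

*Remark 1.* If each receiver has height $\delta$ and horizontal displacement $a$, then $f(z)$ is proportional to $(|z-a|^2+\delta^2)^{-\alpha/2}$. The model of [1] has $a=0$. For $a\ne0$ and $\alpha>d+1$ the network is always drifting, because
$$
v\cdot a=\tfrac12\sum_z (z\cdot a)\big(f(z)-f(-z)\big)>0 .
$$

Let $\theta=\min\{2,\alpha-d\}$ and let $\Omega_d$ be the volume of the unit ball. Define a symmetric positive definite matrix $S$ by
$$
|Sq|^\theta=\begin{cases}
\frac12\sum_z f(z)(q\cdot z)^2,&\alpha>d+2,\\
\frac12c_f\Omega_d|q|^2,&\alpha=d+2,\\
c_f\int_{\mathbb R^d}(1-\cos q\cdot z)|z|^{-\alpha}dz,&\alpha<d+2 .
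\end{cases}
$$
By (1), the symbol $\psi(q)=\sum_z f(z)(1-\cos q\cdot z)$ is asymptotic to $|Sq|^\theta$ as $q\to0$, with an extra factor $\log(1/|q|)$ if $\alpha=d+2$. It is positive on $[-\pi,\pi]^d\setminus\{0\}$.

Put $w=\lambda^{-1/\theta}$ if $\alpha\ne d+2$, and $w=(L/2\lambda)^{1/2}$ if $\alpha=d+2$. Then, as $\lambda\to0$,
$$
\frac{\psi(q/w)}{\lambda}\to|Sq|^\theta\ \text{ locally uniformly},\qquad
\liminf\ \inf_{q\in[-\pi,\pi]^d,\ |q|\ge R/w}\frac{\psi(q)}{\lambda}\ge cR^\theta . \tag{4}
$$
By the invariance principle [15], $w^{-1}S^{-1}(X_{t/\lambda}-X_0-vt/\lambda)$ converges in Skorokhod space to the isotropic $\theta$-stable process with generator $-(-\Delta)^{\theta/2}$.

### C. The critical volume

We use the following coordinates on $\mathbb R^d$.

- In a balanced network, $\xi(x)=S^{-1}x/w$. Then $dx=J\,d\xi$ with $J=w^d\det S$.
- In a drifting network, $S^{-1}x=\tau(x)S^{-1}v+w\,\xi(x)$ with $\xi(x)\perp S^{-1}v$. Then $dx=J\,d\tau\,d\xi$ with $J=w^{d-1}|S^{-1}v|\det S$.

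The linear functional $\tau$ does not depend on $\lambda$, and $\tau(v)=1$. It measures travel time along the drift.

Let $\mu_n$ be the lowest Dirichlet eigenvalue of $(-\Delta)^{\theta/2}$ in the ball of unit volume in $\mathbb R^n$. For a drifting network put
$$
\kappa=\frac{d-1}{\theta},\qquad \beta=\alpha-2-\kappa>0,\qquad \omega=\frac{\kappa}{1+\kappa},\qquad A=\Big(\frac{\mu_{d-1}}{\omega}\Big)^{\kappa},
$$
with $A=1$ if $d=1$. For a balanced network put $\beta=0$ and $\omega=1$. The *critical volume* is
$$
V(\lambda)=\begin{cases}
\mu_d^{d/\theta}\,J,&\text{balanced},\\
(1+\kappa)\,\beta A\,J\,L/\lambda,&\text{drifting}.
\end{cases} \tag{5}
$$
Thus $V(\lambda)=V_0\lambda^{-\rho}L^{j}$ for constants $V_0>0$ and $j\ge0$, where $\rho=d/\theta$ in the balanced case and $\rho=1+\kappa$ in the drifting case. Finally, let
$$
M(u)=\min_{0<\lambda\le1/e}\{\lambda+uV(\lambda)\}.
$$
Elementary calculus gives, as $u\to0$,
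$$
M(u)\sim\frac{1+\rho}{\rho}\left[\rho V_0\,u\Big(\frac{\log(1/u)}{1+\rho}\Big)^{j}\right]^{1/(1+\rho)}. \tag{6}
$$
Both $V$ and $M$ vary regularly. We use this freely to absorb factors $1\pm\varepsilon$ in their arguments.

## III. Average power: the CPA as a lower bound

Let $\gamma<\gamma_c$ and $z_\gamma=-\lambda>0$. Write $g(u)$ for the diagonal entry of $(H+u)^{-1}$. If $T_0$ is the hitting time of $0$, then
$$
1/g(u)=u+\sum_z f(z)\big(1-E_ze^{-uT_0}\big),
$$
which is positive and concave for $u>0$. Hence $\Sigma g(z_\gamma+\Sigma)$ increases strictly from $0$ to $1$ as $\Sigma$ runs over $[0,\infty)$. The CPA equation of [1],
$$
\Sigma\,g(z_\gamma+\Sigma)=\mathsf e,
$$
therefore has a unique solution.

**Proposition 1.** *Under frozen erasures,*
$$
\mathbb E[p_0\mid 0\in\mathcal A]\ \ge\ \frac{\sigma^2}{(1-\mathsf e)(z_\gamma+\Sigma)} .
$$

*Proof.* Let $G$ be the inverse of the restriction of $H+z_\gamma$ to $\mathcal A$, extended by zero. Let $G^x$ be the same matrix for $\mathcal A\setminus\{x\}$, and put
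$$
W(x,y)=\delta_{xy}+\sum_z f(z)G^x(x+z,y).
$$
The definition of $G$, and a decomposition at the last visit to $x$, give
$$
[(H+z_\gamma)G](x,y)=\delta_{xy}-\mathbf 1_{x\notin\mathcal A}W(x,y),\qquad G(x,y)=G(x,x)W(x,y).
$$
Both $G(x,x)$ and $W(x,y)$ increase with $\mathcal A$. By Harris' inequality [16], $\mathbb EG\ge\bar g\,\mathbb EW$ entrywise, where $\bar g=\mathbb EG(0,0)$.

Moreover, $W(x,y)$ does not depend on the state of $x$. With $\Sigma'=\mathsf e/\bar g$ we obtain $(H+z_\gamma+\Sigma')\mathbb EG\ge I$, and hence
$$
\mathbb EG\ge(H+z_\gamma+\Sigma')^{-1}.
$$
The diagonal entries give $\mathsf e\ge\Sigma'g(z_\gamma+\Sigma')$, so $\Sigma'\le\Sigma$. Summing a row gives $\mathbb Ep_0\ge\sigma^2/(z_\gamma+\Sigma)$. ∎

## IV. Stability analysis under frozen erasures

### A. The probability of instability

Let $P_{\rm inst}$ be the probability that the active links in a cube of $N$ sites form an infeasible set.

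**Theorem 1.** *There is a constant $C_0$ such that for every $\varepsilon>0$, all sufficiently small $\lambda>0$ and all $N\ge\lambda^{-C_0}$,*
$$
1-\exp\big(-Ne^{-(1+\varepsilon)\nu V(\lambda)}\big)\ \le\ P_{\rm inst}\ \le\ Ne^{-(1-\varepsilon)\nu V(\lambda)} .
$$

In particular, the value $\lambda_N$ at which the cube becomes infeasible satisfies $\nu V(\lambda_N)/\log N\to1$ in probability.

*Remark 2.* Let $d=2$ and $\alpha>4$. In the model of [1] we have $|Sq|^2=t_2|q|^2$ and $V=\pi j_0^2t_2/\lambda$, where $j_0$ is the first zero of the Bessel function $J_0$. For a drifting network, (5) reads
$$
V(\lambda)=\frac{3\sqrt3\,\pi}{2}\Big(\alpha-\frac52\Big)|v|\sqrt{t_\perp}\;\lambda^{-3/2}\log\frac1\lambda .
$$
Here $t_\perp=\frac12\sum_z f(z)(z\cdot n)^2$, and $n$ is a unit normal to $v$.

### B. The shape of a trap

Here is the intuition behind (5). A drifting walk cannot stay in one place. It can, however, run along an erasure-free cylinder and return to the start in one jump.

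Suppose the run takes time $T$ and the cross-section has eigenvalue $y\lambda$. The run then contributes a factor $e^{(1-y)\lambda T}$ to (3). The return jump has a time window of about $1/\lambda$, about $w^{d-1}/\lambda$ landing sites, and a rate of about $\lambda^\alpha$ per site. Its probability is therefore about $\lambda^\beta$.

The cycle sustains itself when $(1-y)\lambda T\ge\beta L$. The volume of the cylinder is then proportional to $y^{-\kappa}/(1-y)$, which is least at $y=\omega$.

The next two propositions make this precise. The first constructs the trap (Appendix A).

**Proposition 2.** *For every $\varepsilon>0$ and all small $\lambda$, there is a set $\mathcal C\ni0$ of diameter at most $\lambda^{-C}$ such that $|\mathcal C|\le(1+\varepsilon)V(\lambda)$ and*
$$
P_0(\zeta_{\mathcal C}>t)\ge e^{-\lambda t}\qquad(t\ge0).
$$

The second shows that no other configuration does better (Appendix B). Put $h=1/\lambda$ in the drifting case and $h=w/\lambda$ in the balanced case, and let $\ell=hL^3$. Tile $\mathbb Z^d$ by *cells*, which are cubes of side $m=\lceil L^2\rceil$. Let $U(D)$ be the union of the cells contained in $D$. For fixed $\varepsilon\in(0,1/4)$, define the set of *dense sites* by
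$$
\mathcal B_\lambda=\big\{x:\ |U(\mathcal A\cap B(x,2\ell))|>(1-\varepsilon)V(\lambda)\big\}.
$$

**Proposition 3.** *For all small $\lambda$, every set $\mathcal A\subseteq\mathbb Z^d$, and all $x$ and $t$,*
$$
P_x(\zeta_{\mathcal A\setminus\mathcal B_\lambda}>t)\le h^\alpha e^{-(1-\varepsilon)\lambda t}.
$$

Dense sites are rare. A ball of radius $2\ell$ contains at most $\lambda^{-C}$ cells, and each is fully active with probability $e^{-\nu m^d}$. Since $m^d\ge L^2$, a union bound over sets of cells gives, for small $\lambda$,
$$
\mathbb P(x\in\mathcal B_\lambda)\le\big(\lambda^{-C}e^{-\nu m^d}\big)^{(1-\varepsilon)V/m^d}\le e^{-(1-2\varepsilon)\nu V(\lambda)} . \tag{7}
$$

*Proof of Theorem 1.* If $C_0$ is large, the cube contains at least $N\lambda^{C}$ disjoint translates of $\mathcal C$. Each is fully active with probability $e^{-\nu|\mathcal C|}$, and one active translate makes (3) diverge. This gives the lower bound.

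If the cube contains no dense site, Proposition 3 shows that it is feasible at the parameter value $(1-2\varepsilon)\lambda$. The upper bound follows from (7), after adjusting $\lambda$ and $\varepsilon$. ∎

## V. Long-term behavior of power control

### A. Frozen erasures

In the infinite network, let $Z_t=P_0(\zeta_{\mathcal A}>t)$. By (2), a unit perturbation of all active powers has size $e^{\lambda t}Z_t$ at the origin at time $t$.

**Theorem 2.** *As $t\to\infty$,*
$$
\log\mathbb EZ_t\sim-t\,M(\nu/t).
$$
*Almost surely on the event $0\in\mathcal A$,*
$$
\log Z_t\sim-t\,M\Big(\frac{\alpha\nu}{d\,t}\Big).
$$

The proof is in Appendix C. Note that $\mathbb EZ_t=E_0e^{-\nu|X[0,t]|}$, where $X[0,t]$ is the range of the walk. For a drifting walk with $\alpha>d+2$, the theorem and (6) give
$$
\log E_0e^{-\nu|X[0,t]|}\sim-\frac{d+3}{d+1}\Big(\frac{d+1}{d+3}\,\nu V_0\Big)^{\frac2{d+3}}\;t^{\frac{d+1}{d+3}}(\log t)^{\frac2{d+3}} .
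$$

### B. Intermittent activity

Now give each link two independent Poisson clocks: an *off clock* of rate $r$ and an *on clock* of rate $r(1-\mathsf e)/\mathsf e$. The last ring determines the state of the link. At each fixed time, the active set $\mathcal A_t$ has the same law as before. Active links follow (2), and a link that wakes up starts from zero power.

Redefine $Z_t=P_0(X_u\in\mathcal A_u\text{ for all }u\le t)$. Start the network at zero power. By the Feynman–Kac formula and the reversibility of $\mathcal A_t$, the power at the origin at time $t$ has the law of $\sigma^2\int_0^te^{\lambda u}Z_u\,du$. It therefore increases in law to
$$
p_\infty=\sigma^2\int_0^\infty e^{\lambda t}Z_t\,dt .
$$
Define the thresholds
$$
\lambda_{\rm st}(r)=\sup\{\lambda:\ p_\infty<\infty\text{ a.s.}\},\qquad
\lambda_{\rm avg}(r)=\sup\{\lambda:\ \mathbb Ep_\infty<\infty\}.
$$

**Theorem 3.** *As $r\to0$,*
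$$
\lambda_{\rm st}(r)\sim M(\alpha r/d),\qquad \lambda_{\rm avg}(r)\sim M(r).
$$

The proof is in Appendix D. For $0<\lambda<\lambda_{\rm st}$ the network is thus stable, although its active set at any fixed time is almost surely infeasible. For $\lambda_{\rm avg}<\lambda<\lambda_{\rm st}$ it is stable with infinite average power.

The factor $\alpha/d$ has a simple origin. A trap stays active for a long time $T$ with probability about $e^{-rVT}$. The nearest such trap is at distance about $e^{rVT/d}$, and a jump to it has probability about $e^{-(\alpha/d)rVT}$.

*Remark 3.* For the planar model of [1] with $\alpha>4$,
$$
\lambda_{\rm st}(r)\sim j_0\sqrt{2\pi\alpha\,t_2\,r},\qquad \lambda_{\rm avg}(r)\sim2j_0\sqrt{\pi t_2\,r}.
$$
With displaced receivers, both thresholds are of order $(r\log(1/r))^{2/5}$.

## VI. Conclusions

The critical volume determines the instability probability of a frozen network, its relaxation rates, and the stability threshold under slow on–off traffic. Switching makes an infinite network stable above $\gamma_c$. A common displacement of the receivers changes the order of $V$ when $\alpha>d+1$.

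The three theorems give leading-order asymptotics, and the relative errors in the drifting case may decay only logarithmically. We have not treated asymmetric gains at $\alpha=d+1$, or receivers displaced in independent directions. We have also not shown that every near-optimal trap is close to a cylinder.

## Appendix A. Construction of the trap

We prove Proposition 2. Let $E$ be the centered open ball in $\xi$-space whose lowest Dirichlet eigenvalue for $(-\Delta)^{\theta/2}$ is $\omega$. Its volume is $\mu_d^{d/\theta}$ in the balanced case and $A$ in the drifting case. Let $E'$ be the concentric open ball of half the radius. For a drifting network with $d=1$, all conditions on $\xi$ below are void.

*1) One block of time.* Apply the eigenfunction expansion of the stable process killed outside a ball slightly smaller than $E$, whose ground state is positive and continuous. It gives a time $t_0$ with the following property. From every point of $\overline{E'}$, the process stays in a compact subset of $E$ up to time $t_0$, and ends in $E'$, with probability greater than $e^{-(\omega+\varepsilon)t_0}$.

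This event is open in Skorokhod space, and $\overline{E'}$ is compact. The invariance principle therefore gives, for small $\lambda$ and every $x$ with $\xi(x)\in E'$,
$$
P_x\big(\xi(X_t)\in E\text{ for }t\le t_0/\lambda,\ \ \xi(X_{t_0/\lambda})\in E'\big)\ge e^{-(\omega+\varepsilon)t_0}. \tag{8}
$$
In the drifting case $\theta>1$, so $w=o(1/(\lambda L^2))$. The event
$$
|\tau(X_t)-\tau(x)-t|\le1/(\lambda L^2)\qquad(t\le t_0/\lambda)
$$
then has probability tending to one, and we include it in (8).

Put $\lambda_1=(1+2\varepsilon)\lambda$. We construct a set $\mathcal C$ with $|\mathcal C|\sim V(\lambda)$ such that
$$
E_x\int_0^{\zeta_{\mathcal C}}e^{\lambda_1t}dt=\infty\quad\text{for some }x. \tag{9}
$$
In the balanced case, take $\mathcal C=\{x:\xi(x)\in E\}$ and iterate (8).

*2) The cylinder.* In the drifting case let $n=\lceil(1+\kappa)\beta L/t_0\rceil$ and $T=nt_0/\lambda$. Define the lattice sets
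$$
\mathcal C=\{-2/\lambda<\tau<T+2/\lambda,\ \xi\in E\},\qquad I=\{|\tau|\le1/\lambda,\ \xi\in E'\}.
$$
Both come from convex bodies whose inradius tends to infinity. Hence $|\mathcal C|\sim JAT\sim V(\lambda)$ and $|I|=\lambda^{-1-\kappa+o(1)}$. The diameter of $\mathcal C$ is $O(L/\lambda)$.

Call a jump from $\mathcal C\cap\{\tau>T/2\}$ into $I$ a *return*. At every site of $\mathcal C\cap\{\tau>T/2\}$, the rate of returns is at least
$$
c|I|(L/\lambda)^{-\alpha}=\lambda^{\beta+1+o(1)} .
$$

Start at $x\in I$ and apply (8) to $n$ successive blocks. With probability at least $e^{-(\omega+\varepsilon)\lambda T}$, the walk stays in $\mathcal C$ and satisfies $|\tau(X_t)-t|<2/\lambda$ up to time $T$. On this event no return has occurred, and $\tau(X_t)>T/2$ for $t\in[T-1/\lambda,T]$.

Let $\eta_i$ be the time of the $i$-th return. Integrating the rate of the first return over $[T-1/\lambda,T]$ gives
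$$
E_x[e^{\lambda_1\eta_1};\eta_1<\zeta_{\mathcal C}]\ \ge\ \lambda^{\beta+o(1)}e^{(1-\omega+\varepsilon)\lambda T}=\lambda^{-\varepsilon(1+\kappa)\beta+o(1)}\ \ge\ 1 .
$$
By the strong Markov property, $E_x[e^{\lambda_1\eta_i};\eta_i<\zeta_{\mathcal C}]\ge1$ for every $i$. The return rate is at most $\gamma_c^{-1}$, so summing over $i$ proves (9).

*3) Conclusion.* By Perron–Frobenius, the restriction of $H$ to $\mathcal C$ has a positive eigenvector. By (9), its eigenvalue is at most $\lambda_1$. At a site $x$ where the eigenvector is largest, $P_x(\zeta_{\mathcal C}>t)\ge e^{-\lambda_1t}$ for all $t$. Translate this site to the origin, replace $\lambda$ by $\lambda/(1+2\varepsilon)$, and adjust $\varepsilon$. ∎

## Appendix B. Stability away from dense sites

We prove Proposition 3. We first bound the walk that makes no long jumps, using an exponential weight and the Faber–Krahn inequality in each cross-section. We then restore the long jumps.

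### 1) A Faber–Krahn inequality with soft walls

On $\mathbb R^n$, $n\ge1$, let $\mathcal D(g)=\|(-\Delta)^{\theta/4}g\|^2$. This form does not increase when $g$ is replaced by $(|g|-c)_+$. If $g$ vanishes outside a set of measure $B$, symmetric rearrangement [17] gives $\mathcal D(g)\ge\mu_nB^{-\theta/n}\|g\|^2$. Put $\Lambda(B)=\min\{1,\mu_nB^{-\theta/n}\}$.

**Lemma 1.** *There are numbers $\delta_K$, tending to $0$ as $K\to\infty$, such that for every set $E$ of finite measure and every real $g\in L^2$,*
$$
\mathcal D(g)+K\int_{E^c}g^2\ \ge\ \big(\Lambda(|E|)-\delta_K\big)\|g\|^2 .
$$

*Proof.* Let $\|g\|=1$. Taking $\delta_K\ge\Lambda(K^{1/4})$, we may assume that $|E|\le K^{1/4}$ and $\int_{E^c}g^2\le1/K$. Then $g_1=(|g|-K^{-1/4})_+$ vanishes outside a set of measure $|E|+K^{-1/2}$, and $\||g|-g_1\|^2\le K^{-1/4}+K^{-1}$. Hence
$$
\mathcal D(g)\ge\Lambda(|E|+K^{-1/2})\|g_1\|^2 .
$$
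The claim follows because $\Lambda$ is uniformly continuous. ∎

### 2) The weighted estimate

Call a jump *long* if $|z|>h$. The walk killed at its first long jump has generator $-H'$, where
$$
(H'u)(x)=\gamma_c^{-1}u(x)-\sum_{|z|\le h}f(z)u(x+z).
$$
Write $H'_D$ for the restriction of $H'$ to $D$. Let
$$
k=\min\{f(z):0<|z|\le m\sqrt d\}\ \ge\ cL^{-2\alpha}.
$$

**Lemma 2.** *For all small $\lambda$ and every finite $D$ with $|U(D)|\le(1-\varepsilon)V(\lambda)$,*
$$
\|e^{-tH'_D}\|\le\lambda^{-(1-\varepsilon)\beta}e^{-(1-\varepsilon/2)\lambda t}\qquad(t\ge0).
$$

*Proof.* Let $U=U(D)$ and $\widetilde U=U+[-\frac12,\frac12)^d$. We first treat the drifting case with $d\ge2$. All terms $o(1)$ are uniform in $D$ and in the function $u$ below.

*The weight.* Let $B(\tau)$ be the $\xi$-volume of the section of $\widetilde U$ at level $\tau$, and put $b(\tau)=1-\Lambda(B(\tau))\in[0,1]$. The concave function $B\mapsto1-\mu_{d-1}B^{-1/\kappa}$ has tangent line $B/((1+\kappa)A)$ at $B=A$. Therefore
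$$
\lambda\int b(\tau)\,d\tau\le\frac{\lambda|U|}{(1+\kappa)AJ}\le(1-\varepsilon)\beta L .
$$
Define
$$
\bar b(\tau)=\frac1L\int_0^Lb(\tau+t)\,dt,\qquad \Phi(x)=\lambda\int_{-\infty}^{\tau(x)}\bar b .
$$
The function $\bar b$ is $(1/L)$-Lipschitz, and $0\le\Phi\le(1-\varepsilon)\beta L$. It suffices to show that
$$
Q(u):=\langle u,e^{\Phi}H'e^{-\Phi}u\rangle\ge(1-o(1))\lambda \tag{10}
$$
for real $u$ supported in $D$ with $\|u\|=1$. Indeed, (10) bounds the norm of the conjugated semigroup by $e^{-(1-o(1))\lambda t}$, and undoing the conjugation costs at most $e^{\max\Phi}$. The off-diagonal entries of $H'$ are nonpositive, so we may take $u\ge0$.

*The effect of the weight.* Let
$$
\mathcal E(u)=\tfrac12\sum_{x,z}f(z)\big(u(x+z)-u(x)\big)^2=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\psi\,|\hat u|^2 .
$$
Since $u\ge0$, we have $\langle u,H'u\rangle\ge\mathcal E(u)$. Hence
$$
Q(u)\ge\mathcal E(u)+\sum_{|z|\le h}f(z)\sum_x\big(1-e^{\Phi(x)-\Phi(x+z)}\big)u(x)u(x+z).
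$$
For $|z|\le h=1/\lambda$ we have $|\Phi(x+z)-\Phi(x)|\le C\lambda|z|\le C$. So the term indexed by $z$ is at most $C\lambda|z|f(z)$ in absolute value, and $\sum_z|z|f(z)<\infty$. In proving (10) we may thus assume that $\mathcal E(u)\le C\lambda$.

For fixed $z$ we then have $\|u(\cdot+z)-u\|=o(1)$. Also, uniformly in $x$,
$$
\lambda^{-1}\big(1-e^{\Phi(x)-\Phi(x+z)}\big)=\tau(z)\,\bar b(\tau(x))+o(1).
$$
Dominated convergence and the identity $\sum_zf(z)\tau(z)=1$ give
$$
\lambda^{-1}Q(u)\ge\lambda^{-1}\mathcal E(u)+\sum_x\bar b(\tau(x))u(x)^2-o(1).
$$

Extend $u$ to a function $\tilde u$ that is constant on the unit cubes centered at the sites. The nearest-neighbor terms of $\mathcal E$ give
$$
\|\tilde u(\cdot-tv)-\tilde u\|^2\le CL^2\mathcal E(u)=o(1)\qquad(0\le t\le L).
$$
We may therefore replace the last sum by an integral, and then $\bar b$ by $b$:
$$
\lambda^{-1}Q(u)\ge\lambda^{-1}\mathcal E(u)+\int b(\tau(x))\tilde u(x)^2dx-o(1). \tag{11}
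$$

*The cross-sections.* Each site of $D\setminus U$ shares its cell with a site where $u$ vanishes. Hence
$$
\int_{\widetilde U^c}\tilde u^2\le2\mathcal E(u)/k=o(1). \tag{12}
$$
Let $g$ be the projection of $\tilde u$ onto the frequencies $|q|\le R/w$. The Fourier transform of $\tilde u$ is $\hat u$ times a continuous factor that has modulus at most $1$ and equals $1$ at the origin. By (4),
$$
\|\tilde u-g\|^2\le CR^{-\theta}+o(1),\qquad
\lambda^{-1}\mathcal E(u)\ge(2\pi)^{-d}\int|wSq|^\theta|\hat g(q)|^2dq-o(1).
$$
The frequency dual to $\xi$ is the component of $wSq$ orthogonal to $S^{-1}v$. By Plancherel's theorem, it follows that
$$
\lambda^{-1}\mathcal E(u)\ge J\int\mathcal D\big(g(\tau,\cdot)\big)\,d\tau-o(1).
$$
Apply Lemma 1 in each section and integrate over $\tau$. This gives
$$
\lambda^{-1}\mathcal E(u)+\int b(\tau(x))\,g^2dx\ \ge\ (1-\delta_K)\|g\|^2-K\int_{\widetilde U^c}g^2-o(1).
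$$
Let $\lambda\to0$, then $R\to\infty$, and then $K\to\infty$. With (11) and (12), this proves (10).

*The other cases.* For a drifting network with $d=1$, let $b(\tau(x))$ be the indicator of $\widetilde U$. Then (10) follows directly from (11) and (12). For a balanced network take $\Phi=0$, so that $Q(u)\ge\mathcal E(u)$. Repeat the last step, applying Lemma 1 once, in $\mathbb R^d$, to $E=\xi(\widetilde U)$. Here $|E|\le\mu_d^{d/\theta}$, so $\Lambda(|E|)=1$. ∎

### 3) Proof of Proposition 3

Put $D_0=\mathcal A\setminus\mathcal B_\lambda$ and $\lambda'=(1-\varepsilon)\lambda$.

*A local bound.* Fix $x_0\in D_0$. Let $D=D_0\cap B(x_0,2\ell)$ and $U=U(D)$. Since $x_0$ is not dense, Lemma 2 applies. Hence
$$
G=(H'_D-\lambda')^{-1}=\int_0^\infty e^{\lambda't}e^{-tH'_D}dt
$$
exists, has nonnegative entries, and satisfies $\|G\|\le C\lambda^{-1-(1-\varepsilon)\beta}$.

The row and column sums of $H'_D$ are nonnegative, and outside $U$ they are at least $k$. Since $k\ge2\lambda$, we have $(H'_D-\lambda')\mathbf 1\ge\frac k2(\mathbf 1-2\cdot\mathbf 1_U)$. Applying $G$ gives
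$$
G\mathbf 1\le(2/k)\mathbf 1+2G\mathbf 1_U,
$$
and the same holds for the transpose of $G$. Combining the two inequalities,
$$
\langle\mathbf 1,G\mathbf 1\rangle\le6|D|/k+4|U|\,\|G\|=o(h^\alpha). \tag{13}
$$
To check the last step, note that the first term is at most $h^dL^C$. In the balanced case the second term is at most $Cw^d/\lambda\le Ch^d$. In the drifting case it is at most
$$
\lambda^{-2-\kappa-(1-\varepsilon)\beta-o(1)}=h^\alpha\lambda^{\varepsilon\beta-o(1)} .
$$

*Removing the ball.* Let $\zeta'$ be the minimum of $\zeta_{D_0}$ and the time of the first long jump. Put $T=L^2/\lambda$ and
$$
u(x)=E_x\int_0^{\zeta'}e^{\lambda't}dt,\qquad u_T(x)=E_x\int_0^{\zeta'\wedge T}e^{\lambda't}dt .
$$
Let $Y$ be the total length of the jumps up to time $T$ that are not long. In both classes of networks, our choice of $h$ gives $\sum_{|z|\le h}|z|f(z)\le C\lambda h$. Hence $E_xe^{Y/h}\le e^{CL^2}$ and $P_x(Y\ge\ell)\le e^{CL^2-L^3}$. For $x\in D_0\cap B(x_0,\ell)$ and $t\le T$ it follows that
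$$
P_x(\zeta'>t)\le(e^{-tH'_D}\mathbf 1)(x)+e^{CL^2-L^3}.
$$

This has two consequences, uniformly in $x_0$. By (13), the sum of $u_T$ over $B(x_0,\ell)$ is $o(h^\alpha)$. By Lemma 2, $e^{\lambda'T}P_x(\zeta'>T)\le e^{-\varepsilon L^2/4}$ for all $x$. The Markov property at times $T,2T,\dots$ now gives
$$
u\le u_T+2e^{-\varepsilon L^2/4}\sup u_T .
$$
Since $u$ vanishes outside $D_0$, its sum over any cube of side $\lceil h\rceil$ is $o(h^\alpha)$.

*Restoring the long jumps.* Let $(F'u)(x)=\sum_{|z|>h}f(z)u(x+z)$. Tile $\mathbb Z^d$ by cubes of side $\lceil h\rceil$. By (1), the maxima of $f(z)\mathbf 1_{|z|>h}$ over these cubes sum to $O(h^{-\alpha})$. Thus $F'u\le1/2$ everywhere, for small $\lambda$.

Let $G'(x,y)=\int_0^\infty e^{\lambda't}P_x(\zeta'>t,X_t=y)\,dt$, so that $u=G'\mathbf 1$. Decomposing according to the number of long jumps,
$$
E_x\int_0^{\zeta_{D_0}}e^{\lambda't}dt=\sum_{n\ge0}\big[G'(F'G')^n\mathbf 1\big](x)\le2u(x)=o(h^\alpha).
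$$
Hence $E_xe^{\lambda'\zeta_{D_0}}\le h^\alpha$, and Markov's inequality completes the proof. ∎

## Appendix C. Derivation of the relaxation rates

For frozen erasures, let $Z_t(y)=P_0(\zeta_{\mathcal A}>t,\,X_t=y)$.

**Lemma 3.** *Fix $s\in(d/\alpha,1]$ and put $M_*=M(\nu/(st))$. As $t\to\infty$,*
$$
\sum_y\mathbb E\big[Z_t(y)^s\big]\le e^{-(1-o(1))\,stM_*}.
$$

*Proof.* Let $n=\lceil1/\varepsilon\rceil$. For $0\le i\le n$ put $\lambda_i=i\varepsilon M_*$ and $\lambda_i'=(1-\varepsilon)\lambda_i$. Let $\mathcal B^{0}=\emptyset$ and $\mathcal B^{i}=\mathcal B_{\lambda_i}$ for $i\ge1$. Let $P^i_u(x,y)$ be the transition kernel of the walk killed outside $\mathcal A\setminus\mathcal B^{i}$.

By (6) and Proposition 3, the row sums of $P^i_u$ are at most $t^Ce^{-\lambda_i'u}$. So are the column sums, since the reversed gain $f(-z)$ has the same $V$, $h$ and dense sites. We claim that
$$
P^i_u(x,y)\le t^Ce^{-\lambda_i'u}\langle x-y\rangle^{-\alpha}\qquad(u\le t). \tag{14}
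$$

Let $x\ne y$. A path from $x$ to $y$ with $N$ jumps has a jump of length at least $|x-y|/N$. The paths with $N\le t^2$ therefore contribute at most
$$
\int_0^udu'\sum_{|x''-x'|\ge|x-y|/t^2}P^i_{u'}(x,x')\,f(x''-x')\,P^i_{u-u'}(x'',y).
$$
Here $f\le Ct^{2\alpha}|x-y|^{-\alpha}$, so the row and column bounds give the estimate in (14).

For $N>t^2$ we ignore the killing. Given $N$ jumps, the walk ends at $y$ with probability at most $CN^{1+\alpha}|x-y|^{-\alpha}$: choose which jump is the longest, and condition on the others. The number of jumps is Poisson, so $E[N^{1+\alpha};N>t^2]\le e^{-t}$ for large $t$. This proves (14).

Now classify the surviving paths by the largest $i$ for which they avoid $\mathcal B^{i}$. If $i<n$, the path visits some $x\in\mathcal B^{i+1}$. It then either ends at $x$ or makes a jump out of $x$. Apply (14) before and after that jump, and use $\sum_z f(z)\langle y-z\rangle^{-\alpha}\le C\langle y\rangle^{-\alpha}$. We obtain
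$$
Z_t(y)\le t^C\Big[e^{-\lambda_n't}\langle y\rangle^{-\alpha}+\sum_{i<n}e^{-\lambda_i't}\sum_{x\in\mathcal B^{i+1}}\langle x\rangle^{-\alpha}\langle y-x\rangle^{-\alpha}\Big].
$$
Raise this to the power $s\le1$ term by term, sum over $y$, and take expectations. Since $s\alpha>d$, (7) gives
$$
\sum_y\mathbb E\big[Z_t(y)^s\big]\le t^C\Big[e^{-s\lambda_n't}+\sum_{i<n}e^{-s\lambda_i't-(1-2\varepsilon)\nu V(\lambda_{i+1})}\Big].
$$
We have $\lambda_n\ge M_*$, $\lambda_i=\lambda_{i+1}-\varepsilon M_*$, and $st\lambda_{i+1}+\nu V(\lambda_{i+1})\ge stM_*$. So each exponential is at most $e^{-(1-3\varepsilon)stM_*}$. By (6), $tM_*$ grows like a power of $t$, and the factor $t^C$ is negligible. ∎

*Proof of Theorem 2.* We have $Z_t^s\le\sum_yZ_t(y)^s$. The case $s=1$ of Lemma 3 gives the upper bound on $\mathbb EZ_t$. For general $s$, Markov's inequality gives, for large $t$,
$$
\mathbb P\big(Z_t\ge e^{-(1-\varepsilon)tM_*}\big)\le e^{-\varepsilon stM_*/2}.
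$$
This is summable over integer $t$. The almost sure upper bound follows from the Borel–Cantelli lemma and the monotonicity of $Z_t$, on letting $s\downarrow d/\alpha$ and $\varepsilon\downarrow0$.

For the lower bounds, Proposition 2 gives $\mathbb EZ_t\ge e^{-\lambda t-(1+\varepsilon)\nu V(\lambda)}$, and we optimize over $\lambda$.

Next, let $\lambda$ be the minimizer in $M(\alpha\nu/(dt))$, and put $R=e^{(1+2\varepsilon)\nu V(\lambda)/d}$. The ball $B(0,R)$ contains a fully active translate $y+\mathcal C$ with $y\neq0$, except with probability at most $\exp(-e^{\varepsilon\nu V/2})$. This is summable over integer $t$. The first jump of the walk lands on $y$ with probability at least $cR^{-\alpha}$. So if $0\in\mathcal A$, then $Z_t\ge cR^{-\alpha}e^{-\lambda t}$ for all large integers $t$. This is the almost sure lower bound. ∎

## Appendix D. Derivation of the stability thresholds

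We prove Theorem 3.

*1) Lower bounds on the thresholds.* Fix a small $\delta>0$. Put $T=\delta/r$ and divide time into windows $W_i=[iT,(i+1)T)$. For a given site, let $O_i$ be the indicator that its off clock rings in $W_i$. Let $N_i$ be the indicator that its on clock does not ring in $W_i$. Put
$$
I_i=O_{i-1}N_{i-1}N_i .
$$
If $I_i=1$, the site is silent throughout $W_i$.

We bound the conditional probability of $I_i=1$ given $I_0,\dots,I_{i-1}$. If $I_{i-1}=1$, then $N_{i-1}=1$. If $I_{i-1}=0$, the conditional probability of $N_{i-1}=0$ is at most
$$
\mathbb P(N_{i-1}=0)/\mathbb P(O_{i-2}=0)\le C\delta,
$$
because $N_{i-1}$ and $O_{i-2}$ are independent of $I_0,\dots,I_{i-2}$. The variables $O_{i-1}$ and $N_i$ are independent of all of these. So the conditional probability of $I_i=1$ is at least $\mathsf e_\delta=\delta(1-C\delta)$.

The silent sites therefore dominate frozen erasures of density $\mathsf e_\delta$ that are resampled independently in each window. Let $Z^\delta_T(y)$ be the quantity of Lemma 3 for this density. Decompose according to the positions at times $T,2T,\dots$, and take $s$-th powers term by term, as in [14]. For $s\in(d/\alpha,1]$ this gives
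$$
\mathbb E[Z_{nT}^s]\le\Big(\sum_y\mathbb E\big[Z^\delta_T(y)^s\big]\Big)^n\le\exp\Big(-(1-o(1))\,snT\,M\big((1-C\delta)r/s\big)\Big).
$$
Here $o(1)$ refers to $r\to0$ with $\delta$ and $s$ fixed, and it does not depend on $n$.

For $\lambda\ge0$ we have $p_\infty\le\sigma^2T\sum_{n\ge0}e^{\lambda(n+1)T}Z_{nT}$. Hence $\mathbb E[p_\infty^s]<\infty$ whenever $\lambda<(1-o(1))M((1-C\delta)r/s)$. Take $s=1$ for $\lambda_{\rm avg}$, and let $s\downarrow d/\alpha$ for $\lambda_{\rm st}$. Letting $\delta\downarrow0$ gives both lower bounds.

*2) Upper bound on $\lambda_{\rm avg}$.* Let $\lambda_0$ be the minimizer in $M(r)$, and let $\mathcal C$ be the trap of Proposition 2 for $\lambda_0$. It stays active during $[0,t]$ with probability $e^{-(\nu+rt)|\mathcal C|}$. Thus
$$
\mathbb EZ_t\ge e^{-\nu|\mathcal C|}e^{-(\lambda_0+r|\mathcal C|)t},
$$
and $\lambda_{\rm avg}\le\lambda_0+r|\mathcal C|\le(1+\varepsilon)M(r)$.

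*3) Upper bound on $\lambda_{\rm st}$.* Let $\lambda_0$ now be the minimizer in $M(\alpha r/d)$, with trap $\mathcal C$. Fix $r$, and let $T>2$ be a free parameter. The constants below may depend on $r$ and $\mathcal C$, but not on $T$.

Take an integer $q>\operatorname{diam}\mathcal C$. Call a point $y\in q\mathbb Z^d$ *good for period $i\ge1$* if:

- the first coordinate of $y/q$ has the parity of $i$; and
- at every site of $y+\mathcal C$, the on clock rings in $[iT-2,iT-1]$ and the off clock does not ring in $[iT-2,(i+1)T]$.

In that case $y+\mathcal C$ is active during $[iT-1,(i+1)T]$. These events are independent over all pairs $(y,i)$. When the parity is right, each has probability $\pi_T=ce^{-r|\mathcal C|T}$.

Let $y_0=0$, and let $y_i$ be a nearest point to $y_{i-1}$ that is good for period $i$, with ties broken by a fixed rule. The distances $R_i=|y_i-y_{i-1}|$ are independent and identically distributed. They satisfy $\mathbb P(R_i>R)\le e^{-c\pi_TR^d}$ for $R\ge C$, so
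$$
\mathbb E\log R_i\le r|\mathcal C|T/d+C .
$$

Suppose the walk is at $y_i$ at time $iT$. It stays in $y_i+\mathcal C$ until time $(i+1)T-1$ with probability at least $e^{-\lambda_0T}$. In the next unit of time it makes exactly one jump, to $y_{i+1}$, with probability at least $cR_{i+1}^{-\alpha}$. Both traps are active during that unit of time.

With positive probability the origin is active throughout $[0,T]$, and the walk can then reach $y_1$ at time $T$. On this event the law of large numbers gives, almost surely,
$$
\liminf_{t\to\infty}\frac1t\log Z_t\ \ge\ -\lambda_0-\frac{\alpha}{d}\,r|\mathcal C|-\frac CT .
$$
Since $T$ is arbitrary, $p_\infty=\infty$ with positive probability whenever $\lambda>\lambda_0+(\alpha/d)r|\mathcal C|$. Hence $\lambda_{\rm st}\le(1+\varepsilon)M(\alpha r/d)$. ∎
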